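\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\gens}{gens}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Pseudo-triangulations and Borel ideals]{Pointed pseudo-triangulations and resolutions of Borel ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francisco, Mermin, and Schweig showed that the total Betti numbers of the smallest Borel ideal containing $x_1\cdots x_n$ count the pointed pseudo-triangulations of the single chain by the degree of its tip. They asked whether other point sets are related to other Borel ideals in this way. We lift their equality to a multigraded minimal free resolution whose basis is the set of pointed pseudo-triangulations and whose differential is a sum of local moves generalizing flips. Applied to suitable pseudo-triangulations of single chains, the same moves resolve every Borel ideal. We then answer their question for all point sets in general position and all choices of distinguished point: the single chain with its tip is the only example. Allowing collinear points produces infinitely many more.
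\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Borel ideals are the generic initial ideals of characteristic zero, and they form one of the few large classes of ideals whose minimal free resolutions can be written down. The first description is due to Eliahou and Kervaire \cite{EK}. Later authors found other bases that carry more geometry. Sinefakopoulos \cite{Si} and Nagel and Reiner \cite{NR} give polytopal resolutions for ideals generated in one degree, and Okazaki and Yanagawa \cite{OY} extend the resolution of Nagel and Reiner to all Borel ideals.

Let $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is a field. By a \emph{Borel ideal} we mean a nonzero proper strongly stable ideal, and $\Borel(m)$ is the smallest such ideal containing the monomial $m$.

In \cite[Theorem 7.6]{FMS}, Francisco, Mermin, and Schweig connect these ideals to planar geometry. They prove that the $i^{\text{th}}$ Betti number of $\Borel(x_1\cdots x_n)$ counts the pointed pseudo-triangulations of a configuration called the single chain in which the tip has exactly $i$ non-neighbors. Their proof compares a recursion for the Betti numbers with one found by Aichholzer, Orden, Santos, and Speckmann \cite{AOSS}. They go on to ask for a bijective explanation, and to ask whether other point configurations give the Betti numbers of other Borel ideals \cite[Questions 7.7 and 7.8]{FMS}. In \cite{FMS2} they construct a bijection with Eliahou-Kervaire symbols by way of marked binary trees, and Cai and Yan \cite{CY} find further objects counted by the same numbers. However, as the authors point out in \cite{FMS3}, the differential does not seem to become a natural operation on pseudo-triangulations under that bijection. To our knowledge the second question has remained open.

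We strengthen \cite[Theorem 7.6]{FMS} in three ways. First, we replace the equality of numbers by a minimal free resolution on the pseudo-triangulations themselves (Theorem~\ref{t:catalan}). The multidegree of a pseudo-triangulation records the left endpoints of its chords, and each term of its boundary comes from cutting one side of a triangle and drawing a new edge to the tip. Second, we remove the restriction on the ideal: for every Borel ideal, generated in any degrees, an explicit family of pointed pseudo-triangulations of single chains is a basis of the minimal free resolution (Theorem~\ref{t:borel}). Third, we show that the restriction on the point set cannot be removed. If $A$ is in general position and $q$ is any point of $A$, then counting all pointed pseudo-triangulations of $A$ by the degree of $q$ gives the Betti numbers of a Borel ideal if and only if $A$ is a single chain with tip $q$ (Theorem~\ref{t:rigid}). This settles \cite[Question 7.8]{FMS} in general position, which is the setting of \cite{AOSS}. With collinear points there are infinitely many other examples (Proposition~\ref{p:collinear}), and we do not classify those.

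Our resolutions have known algebraic models. The first comes from a mixed subdivision, in the manner of Dochtermann, Joswig, and Sanyal \cite{DJS}, and the second is modeled on those of \cite{NR,OY}. What is new is their realization by pseudo-triangulations and local moves, together with the classification. We prove exactness directly.

The paper is arranged as follows. Section~\ref{s:prelim} collects the facts we need about Borel ideals and pseudo-triangulations. In Section~\ref{s:skeletons}, we define the moves and show that they become edge deletions in an auxiliary graph. We construct the resolutions in Section~\ref{s:res}, and we treat other point configurations in Section~\ref{s:other}.

\section{Preliminaries} \label{s:prelim}

We write $\gens(B)$ for the minimal monomial generators of $B$, and $\beta_i(B)$ and $\beta_{i,\mu}(B)$ for its total and multigraded Betti numbers. For a monomial $m$, let $m_i$ be the exponent of $x_i$, let $m_{\ge k}=\sum_{i\ge k}m_i$, and let $\max(m)$ be the largest $i$ with $m_i>0$. For a set $J$ of indices, put $x_J=\prod_{j\in J}x_j$. The lexicographic order has $x_1>x_2>\cdots$.

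\begin{proposition}[\cite{EK,PS}]\label{p:borel}
Let $B$ be a Borel ideal.
\begin{enumerate}
\item A monomial $u\in B$ lies outside $\gens(B)$ if and only if $u/x_{\max(u)}\in B$.
\item List $\gens(B)$ by increasing degree, and in decreasing lexicographic order within each degree. If $I$ is generated by the monomials listed before $u$, then $(I:u)=(x_1,\dots,x_{\max(u)-1})$.
\item If $w_j$ is the number of $u\in\gens(B)$ with $\max(u)=j$, then $\sum_i\beta_i(B)t^i=\sum_jw_j(1+t)^{j-1}$.
\end{enumerate}
\end{proposition}

The possible values of the $w_j$ were determined by Murai; see \cite[Section 2]{HSV}.

\begin{proposition}\label{p:murai}
A sequence $(w_1,\dots,w_{r+1})$ of nonnegative integers with $w_{r+1}\neq0$ arises from a Borel ideal if and only if $w_1=1$ and every $w_j$ is positive.
\end{proposition}

We will check exactness with the following form of the mapping cone argument of \cite{HT}.

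\begin{lemma}\label{l:cone}
Let $u_1,\dots,u_s$ be monomials, put $I_p=(u_1,\dots,u_p)$, and suppose that each $(I_{p-1}:u_p)$ is generated by a set $V_p$ of variables. Let $F$ be a complex of free modules with an augmentation $F\to I_s$ and a filtration $0=F^0\subset\dots\subset F^s=F$ by subcomplexes. Suppose that $F^p/F^{p-1}$ is the Koszul complex on $V_p$, and that its basis element in homological degree zero lifts to an element of $F^p$ mapping to $u_p$. Then $F$ resolves $I_s$.
\end{lemma}

\begin{proof}
The augmentation maps $F^p$ to $I_p$. It induces a quasi-isomorphism from $F^p/F^{p-1}$ to $I_p/I_{p-1}\cong S/(V_p)$. Now use induction on $p$ and the five lemma.
\end{proof}

\subsection{Pointed pseudo-triangulations}

Let $A$ be a finite set of at least three points in the plane. Until Section~\ref{ss:collinear}, $A$ is in \emph{general position}, meaning that no three points are collinear. A \emph{pseudo-triangle} is a simple polygon with exactly three interior angles less than $\pi$. These are its \emph{corners}, and the three boundary paths between them are its \emph{sides}. A \emph{pseudo-triangulation} of $A$ is a subdivision of $\conv A$ into pseudo-triangles with vertex set $A$. A straight-line graph on $A$ is \emph{pointed} if it has an angle greater than $\pi$ at every vertex. We abbreviate ``pointed pseudo-triangulation'' to \emph{ppt}. The next two results are standard; see \cite{St} and \cite[Sections 2 and 3]{RSS}.

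\begin{theorem}\label{t:count}
A pointed noncrossing graph on $A$ has at most $2|A|-3$ edges. It is a ppt if and only if it has exactly $2|A|-3$ edges, if and only if it is maximal among pointed noncrossing graphs.
\end{theorem}

\begin{theorem}\label{t:flip}
Let $e$ be an edge of a ppt $T$ that is not an edge of $\conv A$. There is exactly one edge $e'\ne e$ such that $T-e+e'$ is a ppt. Removing $e$ leaves a face with four corners. The edge $e$ lies on the shortest path in this face between two opposite corners, and $e'$ lies on the shortest path between the other two.
\end{theorem}

Replacing $e$ by $e'$ is called a \emph{flip}.

\subsection{The single chain}

The \emph{single chain} on $N\ge2$ points consists of the vertices $1,\dots,N$ of a convex polygon, in order, together with an outside point $q$, the \emph{tip}, which sees every edge of the polygon except the one from $1$ to $N$. (For $N=2$ it is a triangle.)

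A segment from $q$ to $j$ is a \emph{spoke}. A segment $ij$ with $i<j$ is a \emph{chord}; it is a \emph{right chord} of $i$ and a \emph{left chord} of $j$. Spokes cross nothing, and chords $ij$ and $i'j'$ with $i\le i'$ cross exactly when $i<i'<j<j'$. A graph fails to be pointed at $j$ exactly when it contains a spoke, a left chord, and a right chord at $j$.

For a set $K$ of chords, let $J(K)$ be the set of points having both a left and a right chord, and put
\[
\mu(K)=\prod_{ij\in K}x_i .
\]
Let $\lambda(j)$ be the smallest left neighbor of $j$ and $\rho(j)$ its largest right neighbor, when these exist.

\begin{lemma}\label{l:chords}
If $K$ is noncrossing, then $|K|\le N-1+|J(K)|$. Equality holds if and only if $K$ is the set of chords of a ppt, and the spokes of that ppt go to the points outside $J(K)$.
\end{lemma}

\begin{proof}
Adding the spokes to the points outside $J(K)$ gives a pointed noncrossing graph with $|K|+N-|J(K)|$ edges, and no other spoke can be added. Apply Theorem~\ref{t:count} with $|A|=N+1$.
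\end{proof}

From now on we identify a ppt $T$ of the single chain with its set of chords. The points of $J(T)$, which are the non-neighbors of $q$, are called \emph{free}. Every point has at least one chord, and $1N\in T$. Lemma~\ref{l:chords} also has the following consequence.
\begin{itemize}
\item[($*$)] If $i<j$, $i$ has a right chord, $j$ has a left chord, and $ij$ crosses no chord of $T$, then $ij\in T$.
\end{itemize}

\section{Cuts and skeletons} \label{s:skeletons}

Throughout this section we work in the single chain on $N$ points.

\begin{definition}
Let $K$ be a noncrossing set of chords. To \emph{swing} $K$ at $k$ is to replace every left chord $ik$ of $k$ by the chord from $i$ to $\rho(k)$, discarding duplicates. If $k$ has no right chord, swinging does nothing.
\end{definition}

\begin{lemma}\label{l:swing}
Swinging $K$ at $k$ gives a noncrossing set $K'$ with $J(K')=J(K)\smallsetminus\{k\}$.
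\end{lemma}

\begin{proof}
We may assume that $c=\rho(k)$ exists. The new chords all end at $c$, so they do not cross one another. Suppose that an unmoved chord $ab$ crosses a new chord $ic$. If $i<a<c<b$, then $a\ne k$ by the choice of $c$. If $a<i<b<c$, then $b\ne k$ because $ab$ did not move. In either case $ab$ crosses $ik$ or $kc$, which is impossible. Finally, $k$ loses all its left chords, $c$ already had a left chord, and the set of points having right chords is unchanged.
\end{proof}

Let $b$ be a free point of a ppt $T$, and put $a=\lambda(b)$ and $c=\rho(b)$. A chord crossing $ac$ would either cross $ab$ or $bc$, or contradict the choice of $a$ or $c$. Hence $ac\in T$ by ($*$). We call $abc$ the \emph{triangle at $b$}, and the \emph{triangles} of $T$ are those at its free points. We say that $b$ is \emph{outer} if $ac$ is not the side $b'c'$ of a triangle $a'b'c'$ of $T$.

\begin{definition}\label{d:cuts}
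Let $abc$ be the triangle of $T$ at $b$. The \emph{left cut} $L_bT$ is obtained by deleting $ab$ and swinging at $b$. The \emph{right cut} $R_bT$ is obtained by deleting $bc$ and swinging at $b$. In both cases we then add the spoke to $b$.
\end{definition}

\begin{lemma}\label{l:cuts}
Both $L_bT$ and $R_bT$ are ppts with free points $J(T)\smallsetminus\{b\}$. Moreover, $\mu(L_bT)=\mu(T)/x_a$ and $\mu(R_bT)=\mu(T)/x_b$.
\end{lemma}

\begin{proof}
Since $ac$ remains, the deletion can remove only $b$ from $J(T)$. The swing creates no duplicates: in the left cut a duplicate would have crossed $ab$, and in the right cut it would have crossed $bc$. Thus each cut removes one chord and one free point. Apply Lemmas~\ref{l:swing} and~\ref{l:chords}.
\end{proof}

If $ab$ is the only left chord of $b$, then $L_b$ is simply the flip of $ab$ to the spoke at $b$, and similarly for $R_b$. To see how cuts compose, we pass to another family of graphs.

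\begin{definition}
A \emph{skeleton} is a noncrossing set $G$ of chords in which each of $2,\dots,N$ has a left chord. The chords from $\lambda(j)$ to $j$ are its \emph{main} chords, and the others are \emph{extra}. Put $m(G)=\prod_{j=2}^Nx_{\lambda(j)}$, and let $E(G)$ be the set of left endpoints of the extra chords.
\end{definition}

Let $C_N=\Borel(x_1\cdots x_{N-1})$. Its minimal generators are the monomials $m$ of degree $N-1$ with $m_{\ge k}\le N-k$ for $1\le k\le N$. For such an $m$, set
\[
V(m)=\{k\le N-1: m_{\ge k}<N-k\},
\]
and call a pair $(m,J)$ \emph{admissible} if $J\subseteq V(m)$.

\begin{lemma}\label{l:skeleton}
The map $G\mapsto(m(G),E(G))$ is a bijection from skeletons to admissible pairs, and $\mu(G)=m(G)x_{E(G)}$.
\end{lemma}

\begin{proof}
In a skeleton with no extra chords, $\lambda(j)$ must be the largest $i<j$ having a chord that ends at or after $j$. So the skeleton is recovered from $m$ as follows: for $j=2,\dots,N$, join $j$ to the largest $i<j$ that so far has fewer than $m_i$ right chords. For any $m$ of degree $N-1$ this procedure creates no crossings. It can be completed exactly when $m_1+\dots+m_{j-1}\ge j-1$ for all $j$, that is, when $m\in\gens(C_N)$.

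Now fix the main chords. Since $m_{\ge k}$ counts the $j>k$ with $\lambda(j)\ge k$, we have $k\in V(m)$ exactly when some $j>k$ has $\lambda(j)<k$. Let $j(k)$ be the least such $j$. An extra chord $kj$ has $\lambda(j)<k$, so $k\in V(m)$. Moreover $j=j(k)$, since otherwise $kj$ would cross the main chord ending at $j(k)$.

Conversely, let $k\in V(m)$. A main chord $ab$ with $a<k<b<j(k)$ would contradict the minimality of $j(k)$, and one with $k<a<j(k)<b$ would cross the main chord ending at $j(k)$. So the chord from $k$ to $j(k)$ crosses no main chord. If $k<k'<j(k)$, then $j(k')\le j(k)$, so no two such chords cross each other. Hence there is exactly one possible extra chord for each element of $V(m)$, and any set of them may be used.
\end{proof}

\begin{lemma}\label{l:inject}
The map $T\mapsto(\mu(T)/x_{J(T)},J(T))$ is an injection from ppts to admissible pairs.
\end{lemma}

\begin{proof}
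Write $\mu=\mu(T)$, $J=J(T)$, and $m=\mu/x_J$. Then $m$ is a monomial of degree $N-1$. For $k\le N-1$, apply Lemma~\ref{l:chords} to the chords among $k,\dots,N$. This gives $\mu_{\ge k}\le N-k+|\{j\in J:j>k\}|$. Therefore $m_{\ge k}\le N-k$, with strict inequality when $k\in J$.

We now recover $T$ from $\mu$ and $J$. The points with a left chord are those in $J$ and those with no right chord. Let $j$ be such a point, and suppose that the chords ending before $j$ have been listed. If $j=N$, all unlisted chords end at $j$. Otherwise, let $i$ be the largest point before $j$ with a chord ending after $j$; it exists because $1N\in T$. The chord $ij$ crosses nothing, so $ij\in T$ by ($*$). Thus $i$ has at least two unlisted right chords. Each point between $i$ and $j$ has at most one, which must end at $j$, and no point before $i$ is joined to $j$. So $i$ is the largest point before $j$ with two or more unlisted right chords, and the left chords of $j$ are determined.
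\end{proof}

\begin{construction}\label{c:straighten}
Given a skeleton $G$, let $Z=J(G)\smallsetminus E(G)$. Swing $G$ at the points of $Z$ in increasing order, and call the result $T(G)$. Let $\pi(j)$ be the final right endpoint of the chords that end at $j$ in $G$.
\end{construction}

\begin{theorem}\label{t:bijection}
The map $G\mapsto T=T(G)$ is a bijection from skeletons to ppts, with $\mu(T)=\mu(G)$ and $J(T)=E(G)$. The triangles of $T$ are the triples $a,b,\pi(j)$, where $a<b$ are consecutive left neighbors of $j$ in $G$. For such a triple:
\begin{enumerate}
\item $T(G-bj)=R_bT$;
\item $b$ is outer if and only if $aj$ is a main chord, and in that case $T(G-aj)=L_bT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute $\lambda$ and $\rho$ in $G$. If $k\in Z$, then all right chords of $k$ are main, so $\lambda(\rho(k))=k$. In particular, $\rho$ is injective on $Z$. When we reach $k$, its right chords have not yet moved. The point $\rho(k)$ still has only its original left chords, and none of these starts before $k$. So no duplicates arise, and $\mu(T)=\mu(G)$. By Lemma~\ref{l:swing}, $T$ is noncrossing and $J(T)=E(G)$. Since $|T|=N-1+|E(G)|$, it is a ppt. Lemmas~\ref{l:skeleton} and~\ref{l:inject} now show that the map is a bijection.

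The points $j$ with $\pi(j)=c$ form a sequence $c=j_0>j_1>\cdots$ with $j_{t+1}=\lambda(j_t)$. Their sets of left neighbors in $G$ lie in the disjoint intervals $[\lambda(j_t),j_t)$. Hence consecutive left neighbors $a<b$ of $j$ in $G$ are consecutive left neighbors of $c=\pi(j)$ in $T$. Because $ac\in T$, the point $c$ is the largest right neighbor of $b$, so the triangle at $b$ has the form $a'bc$. A chord $ic$ with $a'<i<b$ would cross $a'b$, so $a'=a$. Each free point arises from exactly one extra chord, so these are all the triangles.

It follows that the sides $b'c'$ of the triangles are the images of the extra chords. Thus $b$ is outer exactly when $aj$ is main. Finally, deleting $bj$ removes $b$ from $E(G)$ and divides $\mu(G)$ by $x_b$. If $aj$ is main, deleting it makes $bj$ main, so it removes $b$ from $E(G)$ and divides $\mu(G)$ by $x_a$. Compare with Lemma~\ref{l:cuts} and apply Lemma~\ref{l:inject}.
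\end{proof}

\begin{remark}
The skeletons index the cells of a mixed subdivision of the Newton polytope of $C_N$, namely the one coming from the noncrossing triangulation of Gelfand, Graev, and Postnikov \cite{GGP}. Lemma~\ref{l:inject} is in the spirit of Postnikov's result that the trees in such a triangulation are determined by their degree sequences \cite[Section 12]{Po}. We will not need either fact.
\end{remark}

\section{Resolutions} \label{s:res}

Let $T$ be a ppt of a single chain, with triangles $a_tb_tc_t$ for $1\le t\le i$, where $b_1<\dots<b_i$. Give $T$ homological degree $i$ and multidegree $\mu(T)$, and define
\begin{equation}\label{e:diff}
\partial T=\sum_{t=1}^{i}(-1)^{t-1}x_{b_t}R_{b_t}T\;-\sum_{t\,:\,b_t\text{ outer}}(-1)^{t-1}x_{a_t}L_{b_t}T .
\end{equation}

\begin{theorem}\label{t:catalan}
Let $F$ be the free module over $\Bbbk[x_1,\dots,x_{N-1}]$ whose basis is the set of ppts of the single chain on $N$ points. With the differential \eqref{e:diff} and the augmentation $T\mapsto\mu(T)$, it is a multigraded minimal free resolution of $\Borel(x_1\cdots x_{N-1})$.
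\end{theorem}

\begin{proof}
Consider the Koszul complex with one exterior generator for each chord $ij$, mapping to $x_i$. The noncrossing sets of chords span a subcomplex. Inside it, the sets that are not skeletons span a further subcomplex. The quotient has the skeletons as a basis, and its differential deletes one chord in every way that leaves a skeleton.

Write each skeleton as the wedge product of its extra chords, ordered by left endpoint, followed by its main chords, ordered by right endpoint. Deleting the $t^{\text{th}}$ extra chord $b_tj$ contributes the coefficient $(-1)^{t-1}x_{b_t}$. Suppose that $a_tj$ is main. To delete it and return to our ordering, first exchange it with $b_tj$; the resulting coefficient is $-(-1)^{t-1}x_{a_t}$. By Theorem~\ref{t:bijection}, the quotient is $(F,\partial)$, up to a shift in homological degree. In particular, $\partial^2=0$. If $T$ has one free point, that point is outer, and the augmentation sends $\partial T$ to $\mu(T)-\mu(T)=0$.

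Index the basis by admissible pairs $(m,J)$, and list $\gens(C_N)$ in \emph{increasing} lexicographic order. A right cut preserves $m$. A left cut replaces $m$ by $mx_b/x_a$, which is listed earlier. This filters $F$, and the quotient belonging to $m$ is the Koszul complex on $\{x_k:k\in V(m)\}$.

Let $I$ be generated by the monomials listed before $m$. If $k\in V(m)$, the left cut of $(m,\{k\})$ shows that $x_km\in I$. Conversely, let $u$ be a generator listed before $m$, and let $k$ be least with $u_k>m_k$. Then $u_i\le m_i$ for all $i<k$, and at least one of these inequalities is strict. Hence $m_{\ge k}<u_{\ge k}\le N-k$. So $k\in V(m)$, and $x_k$ divides $u/\gcd(u,m)$. Thus $(I:m)=(x_k:k\in V(m))$, and Lemma~\ref{l:cone} shows that $F$ is a resolution. It is minimal because no coefficient in \eqref{e:diff} is a unit.
\end{proof}

\begin{corollary}\label{c:multi}
The Betti number $\beta_{i,\mu}(C_N)$ is the number of ppts $T$ of the single chain on $N$ points such that the tip has $i$ non-neighbors and $\mu(T)=\mu$.
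\end{corollary}

Summing over $\mu$ recovers \cite[Theorem 7.6]{FMS}.

\begin{example}\label{e:four}
For $N=4$ the Betti numbers are $5,6,2$. The two ppts of homological degree two are $T=\{12,13,14,23,34\}$ and $T'=\{12,14,23,24,34\}$. Both free points of $T$ are outer, but in $T'$ the point $3$ is not. We find
\begin{align*}
\partial T&=x_2\{12,13,14,34\}-x_1\{13,14,23,34\}\\
&\qquad-x_3\{12,13,14,23\}+x_1\{12,14,24,34\},\\
\partial T'&=x_2\{13,14,23,34\}-x_1\{14,23,24,34\}-x_3\{12,14,23,24\}.
\end{align*}
Thus $T$ and $T'$ are a square and a triangle sharing an edge.
\end{example}

\subsection{Arbitrary Borel ideals}

Now let $B$ be any Borel ideal of $S=\Bbbk[x_1,\dots,x_n]$, and put $z=x_1\cdots x_n$.

\begin{definition}
A ppt $T$ of the single chain on $N=n+1+d$ points, $d\ge0$, is \emph{adapted} if no chord starts after $n$ and each point $i$ with $2\le i\le n$ has at least two neighbors in $\{i+1,\dots,N,q\}$. Its \emph{top} is
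\[
\tp(T)=\frac{\mu(T)}{z\prod_{abc}x_a},
\]
where the product is over the triangles of $T$. Let $\mathcal P(B)$ be the set of adapted ppts, over all $d$, whose top lies in $\gens(B)$.
\end{definition}

Following \cite{NR}, a \emph{box} is a sequence $X=(X_1,\dots,X_d)$ of nonempty subsets of $\{1,\dots,n\}$ with $\max X_t\le\min X_{t+1}$ for all $t$.

\begin{lemma}\label{l:boxes}
Adapted ppts on $n+1+d$ points are in bijection with boxes of length $d$. If $T$ corresponds to $X$, then the following hold.
\begin{enumerate}
\item $\mu(T)=z\prod_tx_{X_t}$ and $\tp(T)=\prod_tx_{\max X_t}$.
\item The triangles of $T$ are the triples $a,b,N+1-t$ with $a<b$ consecutive in $X_t$, and $b$ is outer exactly when $a=\min X_t$.
\item The right cut at $b$ deletes $b$ from $X_t$. If $b$ is outer, the left cut deletes $a$ from $X_t$.
\item If $X_d=\{j\}$, then $j$ is the largest left neighbor of $n+2$, and merging the points $n+1$ and $n+2$ gives the ppt $\overline T$ corresponding to $(X_1,\dots,X_{d-1})$.
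\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T(G)$ and $m=m(G)$. A point $i$ with $2\le i\le n$ has $m_i+1$ neighbors in $\{i+1,\dots,N,q\}$. Since $G$ is noncrossing, $m_i\ge1$ exactly when $\lambda(i+1)=i$ in $G$. So $T$ is adapted exactly when, in $G$, each of $2,\dots,n+1$ has its predecessor as its only left neighbor and all later points have their left neighbors in $\{1,\dots,n\}$. Let $X_t$ be the set of left neighbors of $N+1-t$ in $G$. Such a graph is noncrossing exactly when $X$ is a box. The points after $n$ have no right chords, so $\pi$ fixes them. Parts (1)--(3) now follow from Theorem~\ref{t:bijection}.

For (4), the chords swung to $n+2$ all start before $j$, which proves the first claim. Merging creates no crossings and does not change the set of free points. By Lemma~\ref{l:chords}, it must therefore identify two chords, so $n+1$ and $n+2$ have a common left neighbor. This neighbor can only be $j$, since a chord from an earlier point to $n+1$ would cross the chord from $j$ to $n+2$. Hence $\overline T$ is a ppt with $J(\overline T)=J(T)$ and $\mu(\overline T)=\mu(T)/x_j$. Lemma~\ref{l:inject} identifies it.
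\end{proof}

Deleting an element from a box either preserves its top or changes it by a Borel move. So if $\tp(T)\in B$, every term of $\partial T$ is adapted and has its top in $B$. When $B$ has generators of several degrees, this top need not be a minimal generator, and we must shorten the chain.

\begin{construction}\label{c:reduce}
Let $F(B)$ be the free $S$-module with basis $\mathcal P(B)$, where $T$ now has multidegree $\mu(T)/z$. For an adapted ppt $T$ with $\tp(T)\in B$, define $\langle T\rangle\in F(B)$ as follows. If $T\in\mathcal P(B)$, then $\langle T\rangle=T$. Otherwise, $\langle T\rangle=0$ if $n+2$ is a vertex of a triangle of $T$, and $\langle T\rangle=x_j\langle\overline T\rangle$ if it is not. Here $j$ and $\overline T$ are as in Lemma~\ref{l:boxes}(4). Extend $\langle\,\cdot\,\rangle$ linearly.
\end{construction}

\begin{theorem}\label{t:borel}
For every Borel ideal $B$, the module $F(B)$ with differential $T\mapsto\langle\partial T\rangle$ is a multigraded minimal free resolution of $B$. In particular, $\beta_{i,\mu}(B)$ is the number of $T\in\mathcal P(B)$ such that the tip has $i$ non-neighbors and $\mu(T)=z\mu$. If $B$ is generated in one degree $d$, then only the chain on $n+1+d$ points occurs, and the differential is \eqref{e:diff} itself.
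\end{theorem}

\begin{proof}
We use the notation of boxes. Let $\widetilde F$ be the free $S$-module on all boxes whose top lies in $B$. It is a complex under $\partial$, because $\partial^2=0$ on each chain by Theorem~\ref{t:catalan}. For each box $(X,Y)$ with last entry $Y$ and $\tp(X)\in B$, form the element
\[
(X,Y)\quad\text{if }|Y|\ge2,\qquad\qquad (X,\{j\})-x_jX\quad\text{if }Y=\{j\}.
\]
Let $Q$ be the submodule that these elements generate. By Proposition~\ref{p:borel}(1), there is exactly one of them for each basis element outside $\mathcal P(B)$. So $\widetilde F/Q=F(B)$, and the quotient map is $\langle\,\cdot\,\rangle$.

We claim that $Q$ is a subcomplex. The free points contributed by $Y$ come after those contributed by $X$, so \eqref{e:diff} gives
\[
\partial(X,Y)=(\partial X,Y)\pm(X,\partial Y).
\]
All terms of $\partial X$ have their tops in $B$. If $Y=\{j\}$, the boundary of our element is $(\partial X,\{j\})-x_j\partial X$, which lies in $Q$. If $|Y|\ge3$, every term lies in $Q$. If $Y=\{a,b\}$ with $a<b$, then $(\partial X,Y)\in Q$ and
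\[
(X,\partial Y)=x_b(X,\{a\})-x_a(X,\{b\})\equiv x_bx_aX-x_ax_bX=0\pmod Q.
\]
This proves the claim, so $F(B)$ is a complex. The map $T\mapsto\mu(T)/z$ in homological degree zero vanishes on boundaries and on $Q$, so it augments $F(B)$ onto $B$.

List $\gens(B)$ as in Proposition~\ref{p:borel}(2), and let $T\in\mathcal P(B)$ have top $u$. A term of $\partial T$ has top $u$ unless it deletes the maximum of some $X_t$. In that case its top is lexicographically larger than $u$ and of the same degree, so its image in $F(B)$ involves only generators listed before $u$. Thus the tops filter $F(B)$.

Write $u=x_{i_1}\cdots x_{i_d}$ with $i_1\le\dots\le i_d$, and put $i_0=1$. The boxes with top $u$ are given by
\[
X_t=\{i_t\}\cup\bigl(\alpha\cap[i_{t-1},i_t)\bigr),\qquad\alpha\subseteq\{1,\dots,\max(u)-1\}.
\]
On the corresponding quotient, the differential deletes one element of $\alpha$. In the exterior algebra used for Theorem~\ref{t:catalan}, we may write the chords indexed by $\alpha$ first and the remaining chords, which do not depend on $\alpha$, last. This changes basis elements only by signs, and it identifies the quotient with the Koszul complex on $x_1,\dots,x_{\max(u)-1}$. Lemma~\ref{l:cone} now shows that $F(B)$ resolves $B$, and again no coefficient is a unit.

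If $B$ is generated in degree $d$, every monomial of $B$ of degree $d$ is a minimal generator, which gives the last statement.
\end{proof}

The proof also shows that $T\mapsto(\tp(T),\prod_{abc}x_a)$ is a bijection from $\mathcal P(B)$ to the Eliahou-Kervaire symbols of $B$, preserving homological degree and multidegree.

\begin{example}
Let $n=2$ and $B=(x_1,x_2^2)$. Then $\mathcal P(B)$ consists of $T_1=\{13,14,23\}$ on four points, together with $T_2=\{15,23,24,25\}$ and $T=\{12,15,23,24,25\}$ on five points. The only triangle of $T$ is $125$, and $L_2T=T_2$. The right cut $R_2T=\{14,15,23,24\}$ has top $x_1x_2\notin\gens(B)$. Merging $3$ and $4$ gives $\langle R_2T\rangle=x_2T_1$. Hence $\langle\partial T\rangle=x_2^2T_1-x_1T_2$, the Koszul relation.
\end{example}

\section{Other point configurations} \label{s:other}

Let $q$ be a point of $A$, and let $D$ be the largest degree of $q$ in a ppt of $A$. Define $p_i(A,q)$ to be the number of ppts in which $q$ has degree $D-i$. When $q$ is the tip of a single chain, $i$ is the number of non-neighbors of $q$.

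\begin{theorem}\label{t:rigid}
Let $A$ be a set of at least three points in general position, and let $q\in A$. There is a Borel ideal $B$ with $\beta_i(B)=p_i(A,q)$ for all $i$ if and only if $A$ is a single chain with tip $q$.
\end{theorem}

Componentwise linear ideals have the same Betti tables as Borel ideals \cite[Section 2]{HSV}, so the theorem holds for that larger class as well.

The triangle is a single chain, so we assume that $s=|A|\ge4$. Put $A'=A\smallsetminus\{q\}$, $p_i=p_i(A,q)$, and $r=D-2$. By Theorem~\ref{t:count}, every ppt of $A'$ extends to a ppt of $A$ in which $q$ has degree two. Conversely, deleting $q$ from such a ppt leaves a ppt of $A'$. Thus $p_r$ is the last nonzero term, and $p_r$ and $p_{r-1}$ count the ppts in which $q$ has degree two and three, respectively.

If the $p_i$ are the Betti numbers of a Borel ideal, then $p_r=w_{r+1}$ and, for $r\ge1$, $p_{r-1}=w_r+rw_{r+1}$. By Proposition~\ref{p:murai},
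\begin{equation}\label{e:test}
p_0=1\quad\text{if }r=0,\qquad\qquad p_{r-1}>r\,p_r\quad\text{if }r\ge1.
\end{equation}
We will show that \eqref{e:test} alone forces $A$ to be a single chain with tip $q$. If $q$ has degree three in a ppt, its edges lie in a convex angle, so we may speak of the \emph{middle} edge.

\begin{lemma}\label{l:middle}
Suppose that $q$ has degree three in $T$, and flip the middle edge $e$ to obtain $T^*=T-e+e'$. Then $q$ has degree two in $T^*$. In the face of $T^*$ that has a corner at $q$, the edge $e'$ lies on the side opposite $q$. The pair $(T^*,e')$ determines $T$.
\end{lemma}

\begin{proof}
Removing $e$ leaves a convex angle at $q$, which is one of the four corners in Theorem~\ref{t:flip}. Since $e$ divides this corner, it begins the shortest path from $q$ to the opposite corner. So $e'$ lies on the shortest path between the two corners next to $q$, and hence on the side opposite $q$ in the new face at $q$. That face is a simple polygon, so $e'$ does not contain $q$. Flipping $e'$ recovers $T$.
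\end{proof}

\begin{proposition}\label{p:hull}
If $q$ is a vertex of $\conv A$ and \eqref{e:test} holds, then $A$ is a single chain with tip $q$.
\end{proposition}

\begin{proof}
The graph consisting of all edges at $q$ is pointed and noncrossing, so $D=s-1$ and $r=s-3\ge1$. Let $h$ be the number of edges of $\conv A'$ visible from $q$. In a ppt in which $q$ has degree two, these $h$ edges form the side opposite $q$. Lemma~\ref{l:middle} gives $p_{r-1}\le h\,p_r$, so $h\ge r+1=s-2$ by \eqref{e:test}. The visible edges therefore form a path through all $s-1$ points of $A'$. This says that $A$ is a single chain with tip $q$.
\end{proof}

\begin{proposition}\label{p:interior}
If $q$ lies in the interior of $\conv A$, then \eqref{e:test} fails.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:count}, $D$ is the largest number of points of $A$ in an open half-plane bounded by a line through $q$. Take a line through $q$ and another point of $A$, and rotate it slightly so that this point joins the larger side. This shows that $D\ge s/2$, that is,
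\[
s\le2r+4 .
\]

Fix a ppt $T'$ of $A'$, and let $\Delta$ be the face containing $q$. Consider the edges $f$ at $q$ for which $T'+f$ is pointed and noncrossing. There are at least two, and any two of them complete $T'$ to a ppt of $A$. Flipping one of the two produces another such edge, because $T'$ is maximal on $A'$. The uniqueness of the flip shows that there are exactly three, say $f_1,f_2,f_3$ (compare \cite{RRSS}). Hence $p_r=3P$, where $P$ is the number of ppts of $A'$. This disposes of the case $r=0$, so assume that $r\ge1$.

The graph $T'+f_1+f_2+f_3$ has too many edges to be pointed, so its three angles at $q$ are convex. The $f_i$ cut $\Delta$ into three \emph{regions}, each of which is the face with a corner at $q$ in one of the three completions. Let $\gamma(T')$ be the number of ppts $T$ in which $q$ has degree three and $T^*-q=T'$. We must show that
\begin{equation}\label{e:goal}
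p_{r-1}=\sum_{T'}\gamma(T')\le3rP .
\end{equation}

By Lemma~\ref{l:middle}, each $T$ counted by $\gamma(T')$ is determined by a region together with an edge on its side opposite $q$, and this edge is not an edge of $\conv A$. Each edge of $\Delta$ belongs to just one region. So $\gamma(T')$ is at most the number of edges of $\Delta$ that are not edges of $\conv A$. In particular $\gamma(T')\le s-1\le2r+3$. This proves \eqref{e:goal} when $r\ge3$, and when $r=2$ and $s\le7$. If $r=1$ and $s\le5$, then $T'$ has at most two edges that are not edges of $\conv A$, and \eqref{e:goal} holds again.

Two cases remain. In both we use the fact that $\Delta$ is a triangle for some $T'$. Indeed, $q$ lies inside a triangle of any triangulation of $A'$, and the three edges of that triangle extend to a ppt. Let $\Pi$ be the polygon joining the points of $A'$ in their circular order around $q$. If the sides at $q$ of all three regions are single edges, then $q$ sees all of $\Delta$. If in addition $\Delta$ uses every point of $A'$, then $\Delta=\Pi$.

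Suppose that $r=2$ and $s=8$. If $\gamma(T')=7$, then $\Delta$ has seven edges, each on a side opposite $q$, so $\Delta=\Pi$. Its four reflex vertices are interior points of $\conv A$, so its corners are the vertices of $\conv A$. No edge of $\Delta$ is an edge of $\conv A$, so every side contains a reflex vertex. The rest of $\conv A$ thus consists of two triangles and a convex quadrilateral, and there are at most two such $T'$. Every other $T'$ has $\gamma(T')\le6$, and $\gamma(T')\le3$ when $\Delta$ is a triangle. Hence the sum in \eqref{e:goal} is at most $6P$.

Finally, suppose that $r=1$ and $s=6$, so that $D=3$. A region contributes to $\gamma(T')$ only if its open angle at $q$ contains a point of $A$, namely the end of the middle edge. Just two points of $A'$ are not ends of the $f_i$, so at most two regions contribute. A pseudo-triangle lies in the convex hull of its corners, so the vertices of a region other than $q$ lie in an open half-plane bounded by a line through $q$. There are therefore at most three of them, and the side opposite $q$ has at most two edges. Thus $\gamma(T')\le4$, and $\gamma(T')\le2$ when $\Delta$ is a triangle.

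If $\gamma(T')=4$, then two regions are quadrilaterals with a reflex vertex opposite $q$. Together they use all five points of $A'$, so the third region is a triangle and $\Delta=\Pi$. The rest of $\conv A$ consists of two triangles, so there is at most one such $T'$. Hence the sum in \eqref{e:goal} is at most $3P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Corollary~\ref{c:multi} gives one implication. The other follows from \eqref{e:test} and Propositions~\ref{p:hull} and~\ref{p:interior}.
\end{proof}

\begin{example}\label{e:base}
Take the single chain with $N=4$, but distinguish the point $1$ instead of the tip. Its degree in $T$ is one more than the exponent of $x_1$ in $\mu(T)$. The multigraded Betti numbers of $C_4$ then give $(p_0,p_1,p_2)=(4,6,3)$. Here $p_1=2p_2$, so \eqref{e:test} just fails. These are nevertheless the Betti numbers of the monomial ideal $(x_1^2,x_2^2,x_3^2,x_1x_2x_3)$.
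\end{example}

\subsection{Collinear points}\label{ss:collinear}

The definition of a ppt makes sense when $A$ has collinear points, with no edge allowed to pass through a point of $A$. A pointed graph has no angle equal to $\pi$. So a small perturbation shows that the ppts are still the pointed noncrossing graphs with $2|A|-3$ edges. Theorem~\ref{t:rigid}, however, no longer holds.

\begin{proposition}\label{p:collinear}
Let $A$ consist of the vertices $q,1,N$ of a triangle together with interior points $2,\dots,N-1$, placed in order along a ray from $1$. Then
\[
\sum_ip_i(A,q)t^i=\sum_{0\le j\le (N-1)/2}\binom{N-1-j}{j}(1+t)^j ,
\]
and the $p_i(A,q)$ are the Betti numbers of a Borel ideal.
\end{proposition}

\begin{proof}
Apart from the three edges of the triangle, the available edges join a point $i$, with $2\le i\le N-1$, to $i-1$, to $q$, or to $N$. None of them cross. A pointed graph contains at most two of the three edges belonging to $i$. A ppt needs $2(N-2)$ of these edges in all, so it contains exactly two for each $i$.

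The only further condition for pointedness is that no point have both of its edges along the ray. So the edges along the ray form a matching in the path on $1,\dots,N-1$. If $i$ is matched to $i-1$, it is joined to exactly one of $q$ and $N$, and either choice is allowed. Otherwise it is joined to both. A matching with $j$ edges therefore contributes $(1+t)^j$, and there are $\binom{N-1-j}{j}$ such matchings. The last assertion follows from Propositions~\ref{p:borel}(3) and~\ref{p:murai}.
\end{proof}

\begin{example}
For $N=4$ we obtain $3+2t$, which gives the Betti numbers of the principal Borel ideal $\Borel(x_2^2)$. For $N\ge4$, none of the sequences in Proposition~\ref{p:collinear} comes from a single chain. Indeed, they have $w_2=N-2$ and projective dimension less than $N-2$, whereas these two numbers agree for every $C_{N'}$.
\end{example}

These examples leave two questions open.

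\begin{question}
Which Borel ideals have the Betti numbers $p_i(A,q)$ of some configuration with collinear points? Does every principal Borel ideal occur?
\end{question}

\begin{question}
For which $A$ in general position, and which $q$, are the $p_i(A,q)$ the Betti numbers of some monomial ideal, as they are in Example~\ref{e:base}?
\end{question}

\end{document}
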